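\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\red}{red}

\title{Galois covers of the open $p$-adic disc\\ and their fibers near the boundary}
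\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the special fiber of an arbitrary normal Galois cover of the open $p$-adic disc with its fibers over points defined by Eisenstein polynomials. We determine exactly which decomposition groups occur near the boundary, and which one occurs along any totally ramified arithmetically profinite tower. When the special fiber is reduced, we compute the Galois group, ramification filtration and discriminant of every such fiber beyond an explicit sharp bound on the degree. This extends a theorem of Corry. As an application, we give a criterion for good reduction with no hypothesis on the group or on the special fiber.
\end{abstract}

\section{Introduction}

Fix a complete discrete valuation ring $R$ with fraction field $K$ of characteristic zero, uniformizer $\varpi$, and perfect residue field $k$ of characteristic $p$. Let $Y\to D:=\Spec(R[[Z]])$ be a $G$-Galois branched cover with $Y$ normal. We study how the special fiber $Y_k$ is reflected in the fibers over \emph{Eisenstein points}, by which we mean closed points $x\in D_K$ cut out by Eisenstein polynomials. These points approach the boundary of the disc as their degree $e$ grows. Write $n_s$ for the number of irreducible components of $Y_k$, and $n_x$ for the number of points of $Y$ over $x$.

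Our starting point is a theorem of Corry (\cite{Cor}, Theorem 3.1). For a Lubin--Tate extension $L|K$, a uniformizer of the field of norms $X_K(L)$ gives an Eisenstein point $x^E$ for each finite subextension $E$. Assuming that the cover is regular and that $Y_k$ is reduced, Corry proves three statements. If $Y_k\to D_k$ is generically separable, then its function field is obtained by the field of norms from the fibers over a cofinal set of the $x^E$. If $Y_k$ is irreducible, then inseparability is equivalent to the differents of these fibers tending to infinity. If $G$ is abelian, then $n_s\le n_{x^E}$ for large $E$.

Our main result, Theorem \ref{main}, applies to every normal Galois cover, and its first three parts involve no tower. Let $m$ be the common multiplicity of the components of $Y_k$. We show that
$$n_s\mid n_x\mid m\,n_s$$
for all Eisenstein points of degree $e\ge 2\kappa+2$, where $\kappa$ is a conductor exponent of $Y_k$. This bound cannot be lowered. We then characterize the subgroups of $G$ that occur as decomposition groups at Eisenstein points of arbitrarily large degree. When $Y_k$ is reduced, we compute the whole ramification filtration of the fiber, and find that its discriminant has valuation exactly
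$$d_x=ce+d_\eta-2\delta\qquad\text{for } e>\max(d_\eta,2\kappa+1).$$
Here $c$ and $d_\eta$ are the vertical and horizontal degrees of the discriminant of the cover, and $\delta$ is the $\delta$-invariant of $Y_k$. In the separable case $e>d_\eta$ suffices, and one fiber already determines the function field of $Y_k$. Finally, for an arbitrary cover and an arbitrary totally ramified arithmetically profinite extension $L|K$, we express the decomposition group at $x^E$, for all large $E$, in terms of the field of norms. In this generality we obtain the discriminant only up to a bounded error, and we do not make ``large'' explicit.

Several earlier ideas enter. The comparison of local fields through truncated valuation rings is due to Krasner and Deligne \cite{Del}. Ramification theory at the boundary of a disc was developed by Kato \cite{Kat} and Huber \cite{Hub}, and for $c=0$ our formula for $d_x$ is the counterpart of Kato's formula $d_\eta=d_s+2\delta$ (\cite{Kat}, section 5; see also \cite{GM}). When $Y_k$ is reduced, the behavior of the fibers for \emph{sufficiently} large $e$ is what one expects from that theory and from the henselian property of the integral Robba ring \cite{Mat}; our contribution in that case is the exact range. Restriction to curves tangent to the branch locus was studied in equal characteristic by Zhukov \cite{Zhu}, following Deligne and Brylinski, and by Barrientos \cite{Bar}. Kerz and Schmidt (\cite{KS}, Lemma 2.4), following Wiesend, use curves of the form $Z^e=\varpi$ to detect the ramification of a cover of prime degree. For non-reduced fibers along a tower we rely on Epp's theorem \cite{Epp}.

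Section \ref{sec:norms} collects what we need about the field of norms. The main theorem is stated and proved in section \ref{sec:main}. In section \ref{sec:good} we recover the function field of $Y_k$ from the fibers and derive the criteria for good reduction.

\subsection{Notation}

\begin{itemize}
\item[-] For a complete discretely valued field $F$ we write $R_F$, $\fm_F$, $k_F$ and $G_F$ for the valuation ring, maximal ideal, residue field and absolute Galois group. The normalized valuation $\nu_F$ is extended to algebraic extensions. On $k((z))$ we call it $\ord$.
\item[-] $\cD(F'|F)$ is the different. For an automorphism $\sigma$ of $F$, put $i_F(\sigma):=\min_{b\in R_F}\nu_F(\sigma b-b)$.
\item[-] $S:=R[[Z]]$ and $S/\varpi=k[[z]]$. Brackets denote Teichm\"uller lifts. For $w=\sum a_iz^i\in k((z))$ we put $[w]:=\sum[a_i]Z^i$.
\item[-] For an Eisenstein point $x$ of degree $e$, we write $E$ for its residue field and $\pi_E$ for the value of $Z$. Thus $R_E/\varpi=k[[z]]/z^e$, and for $1\le r\le e$ the map $w\mapsto[w](\pi_E)$ induces an isomorphism
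\begin{equation}\label{units}
k((z))^\times/(1+z^rk[[z]])\cong E^\times/(1+\fm_E^r).
\end{equation}
\end{itemize}

\section{The Field of Norms}\label{sec:norms}

\subsection{Arithmetically profinite extensions}

Let $L\subset\overline K$ be an infinite totally ramified extension of $K$ which is arithmetically profinite (APF), meaning that $G_K^uG_L$ is open in $G_K$ for all $u$. For a finite subextension $E$, set
$$i(L|E):=\sup\{u : G_E^uG_L=G_E\},\qquad r(E):=\left\lceil\tfrac{p-1}{p}\,i(L|E)\right\rceil .$$
Let $\cE$ be the directed set of those $E$ with $i(L|E)>0$. The field of norms $X_K(L)$ consists of the norm-compatible systems $\alpha=(\alpha_E)_{E\in\cE}$. We use the following results of Fontaine and Wintenberger (\cite{Win}, 2.1.3, 2.2.3.1, 2.3.1, 3.1, 3.2.2; see also \cite{Cor}, section 2). They hold equally for finite extensions of $L$.
\begin{itemize}
\item[(N1)] $i(L|E)\to\infty$ along $\cE$.
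\item[(N2)] $X:=X_K(L)$ is a complete discretely valued field of characteristic $p$, with $\nu_X(\alpha)=\nu_E(\alpha_E)$. The map $\alpha\mapsto\alpha_E$ induces a ring isomorphism $R_X/\fm_X^{r(E)}\cong R_E/\fm_E^{r(E)}$.
\item[(N3)] The functor $M\mapsto X_K(M)$ identifies the finite extensions of $L$ with the finite separable extensions of $X$, so $G_L=\Gal(X^{sep}|X)$. If $F|E$ is finite Galois and linearly disjoint from $L$, then $\alpha_F=\alpha_E$ for $\alpha\in X\subset X_K(LF)$, and $(g\beta)_F=g(\beta_F)$ for $\beta\in X_K(LF)$ and $g\in G_L$.
\end{itemize}

\subsection{Connection with the disc}\label{sec:disc}

Fix a uniformizer $\pi=(\pi_E)_E$ of $X$. Each $\pi_E$ defines an Eisenstein point $x^E$ of degree $[E:K]$. We need an identification of $k((z))$ with $X$ that is adapted to $x^E$.

Let $K_1|K$ be finite and unramified, with residue field $k_1$. For $a\in k_1$, the elements $[a^{1/[B:E]}]\in BK_1$, where $E\subset B\in\cE$, define an element $\iota_E(a)\in X_K(LK_1)$. The map $\iota_E$ is the standard embedding of the residue field composed with a power of Frobenius. Setting $\iota_E(z)=\pi$ gives compatible isomorphisms $k_1((z))\cong X_K(LK_1)$. We extend them, in any way, to
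$$\iota_E:k((z))^{sep}\xrightarrow{\ \sim\ }X^{sep},$$
and define $\theta_E:G_L\xrightarrow{\sim}G_{k((z))}$ by $\theta_E(g)=\iota_E^{-1}g\,\iota_E$. The elements $g$ and $\theta_E(g)$ act in the same way on $\overline k$.

In the next two lemmas, $\cK|k((z))$ is a finite Galois extension and $\fd:=\ord\cD(\cK|k((z)))$. The first is a form of Krasner's Lemma.

\begin{lem}\label{krasner}
Let $\cL|k((z))$ be finite, and let $\varphi:R_\cK\to R_\cL/\{\ord>2\fd\}$ be a $k[[z]]$-algebra homomorphism. There is a unique $k((z))$-embedding $j:\cK\to\cL$ which agrees with $\varphi$ modulo $\{\ord>\fd\}$.
\end{lem}

\begin{proof}
Write $R_\cK=k[[z]][\beta]$, let $f$ be the minimal polynomial of $\beta$, and let $\gamma\in R_\cL$ lift $\varphi(\beta)$. Let $\beta_0$ be a root of $f$ closest to $\gamma$. For the other roots $\beta_i$ we have $\ord(\gamma-\beta_i)\le\ord(\beta_0-\beta_i)$, and the right sides add up to $\fd$. Since $\ord f(\gamma)>2\fd$, we get $\ord(\gamma-\beta_0)>\fd$. No other root has this property, and $\beta_0\in\cL$ by Krasner's Lemma. Put $j(\beta)=\beta_0$.
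\end{proof}

\begin{lem}\label{compare}
Let $E\in\cE$, and let $F|E$ be finite Galois with ramification index $n$. Assume that the upper breaks of $F|E$ are less than $i(L|E)$ and that $r(E)>2n\fd$. Let $k'|k$ be a finite extension contained in $\cK$ and in $k_F$. Suppose given homomorphisms
$$\varphi:R_\cK\to R_F/\{\nu_E>2\fd\},\qquad\lambda:\Gal(F|E)\to\Gal(\cK|k((z)))$$
with $\varphi(z)=\pi_E$, $\varphi(a)=[a]$ for $a\in k'$, and $g\varphi=\varphi\lambda(g)$. Then $G_L\to\Gal(F|E)$ is surjective, and there is an embedding $j:\cK\to X_K(LF)$ which equals $\iota_E$ on $k'((z))$ and satisfies $gj=j\lambda(g)$ for $g\in G_L$.
\end{lem}

\begin{proof}
Take $u$ with $0<u<i(L|E)$ above all the breaks. Then $G_E^u\subset G_F$ and $G_E^uG_L=G_E$. This gives the surjectivity, and also $G_F=G_E^uG_{LF}$. As $G_E^u=G_F^{\psi_{F|E}(u)}$ and $\psi_{F|E}(u)\ge u$, we get $i(LF|F)\ge i(L|E)$.

By (N2) and (N3), taking $F$-components is a $G_L$-equivariant isomorphism between the valuation rings of $X_K(LF)$ and $F$, modulo the $r(E)$th powers of their maximal ideals. It sends $\pi$ to $\pi_E$ and $\iota_E(a)$ to $[a]$. So Lemma \ref{krasner} applies to $\cL=X_K(LF)$, viewed over $k((z))$ through $\iota_E$, and yields $j$. By uniqueness, $gj\lambda(g)^{-1}=j$. For $a\in k'$, the elements $j(a)$ and $\iota_E(a)$ are algebraic over $\iota_E(k)$ and have the same residue, so they are equal.
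\end{proof}

\section{The Main Theorem}\label{sec:main}

By a \emph{cover} of $D$ we mean $Y=\Spec(\cA)$, where $\cA$ is the integral closure of $S$ in a finite \'etale $\Frac(S)$-algebra. It is a \emph{$G$-cover} if this algebra is $G$-Galois. We do not assume that $Y$ is connected. Being normal of dimension two, $\cA$ is free over $S$. We attach the following data to a cover.
\begin{itemize}
\item[-] The discriminant of $\cA|S$ is a unit times $\varpi^cQ(Z)$, where $Q$ is a distinguished polynomial of degree $d_\eta$. Thus $c=0$ if and only if $Y_k$ is reduced and generically separable over $D_k$.
\item[-] The \emph{components} of $Y_k$ are the primes $\fq\subset\cA$ over $(\varpi)$. The residue field $\cK_\fq$ is a finite extension of $k((z))$, with ramification index $n_\fq$. For $\cA_s:=\cA/\varpi$ we have $\cA_s\subset\cA_s[1/z]=\prod_\fq\cA_\fq/\varpi$.
\item[-] Consider finite $k[[z]]$-subalgebras $\Lambda=\prod_\fq\Lambda_\fq$ of $\cA_s[1/z]$ containing $\cA_s$, such that each $\Lambda_\fq$ maps onto $R_{\cK_\fq}$ and contains an element $t$ with $z\in t^{n_\fq}\Lambda_\fq^\times$. These exist, because every element of $\cA_\fq/\varpi$ with residue in $R_{\cK_\fq}$ is integral over $k[[z]]$. Let $\kappa\ge0$ be the least integer such that $z^\kappa\Lambda\subset\cA_s$ for some such $\Lambda$, and fix that $\Lambda$.
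\item[-] If $Y_k$ is reduced, then $\Lambda=\prod R_{\cK_\fq}$ is the normalization of $\cA_s$, and $\kappa\le\delta:=\dim_k\Lambda/\cA_s$. If $c=0$, the discriminant of $\Lambda|k[[z]]$ has order $d_s:=d_\eta-2\delta$.
\item[-] For a closed point $y\in Y_K$, the residue field is $E_y$ and its valuation ring is $R_y$. For an Eisenstein point $x$ that is not a branch point, $d_x$ is the $\nu_E$-valuation of the discriminant of $\prod_{y\mapsto x}R_y$ over $R_E$. Note that $x$ is not a branch point if $e>d_\eta$.
\end{itemize}
The numbers $d_x$ and $d_s$ refer to whole fibers, whereas the differents in \cite{Cor} refer to one component. In section \ref{sec:eval} we attach to each point $y$ over an Eisenstein point of degree $e>2\kappa$ a component $\spe(y)$ of $Y_k$. For a $G$-cover the map $\spe$ is $G$-equivariant, so it maps each such fiber onto the set of components.

Let $\cF$ be the completion of $\Frac(S)$ at $(\varpi)$. Its residue field is $k((z))$. Choose an algebraic closure $\overline\cF\supset\overline K$, and take $k((z))^{sep}$ inside its residue field. Restriction and reduction give a map
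$$(\res,\red):G_\cF\longrightarrow G_K\times_{G_k}G_{k((z))}.$$
It is surjective: $\varpi$ is a uniformizer of $\cF^{ur}$, so $\cF^{ur}$ and $\overline K$ are linearly disjoint over $K^{ur}$. Let $P$ be its kernel. For $L$, $\pi$ and $E$ as in section \ref{sec:disc}, let $\Pi_E\subset G_\cF$ be the inverse image of the graph $\{(g,\theta_E(g)):g\in G_L\}$. Then $\Pi_E/P=G_L$.

Now let $Y$ be a $G$-cover. Choose an $S$-algebra map $\xi:\cA\to\overline\cF$, and define $\rho:G_\cF\to G$ by $g\xi=\xi\rho(g)$. The map $\xi$ singles out a component $\fq$, with residue field $\cK:=\cK_\fq$ and completed fraction field $\cF_\fq$. Let $m$ be its multiplicity, which is the ramification index of $\cF_\fq|\cF$. The stabilizer of $\fq$ is $\Delta:=\rho(G_\cF)=\Gal(\cF_\fq|\cF)$, and has order $m[\cK:k((z))]$. Put $V:=\rho(P)$. We write $\Delta_y$ for the stabilizer of a point $y$; off the branch locus it equals $\Gal(E_y|E)$.

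\begin{thm}\label{main}
Let $Y\to D$ be any $G$-cover. In parts 1--3, $y$ denotes a point with $\spe(y)=\fq$ lying over an Eisenstein point $x$ of degree $e$.
\begin{enumerate}
\item If $e\ge2\kappa+2$, then $\Delta_y$ is a subgroup of $\Delta$ of index dividing $m$. In particular $n_s\mid n_x\mid mn_s$.

\item A subgroup $H\subset\Delta$ occurs as $\Delta_y$ for arbitrarily large $e$ if and only if
\begin{itemize}
\item[(i)] the fixed field $\cF_\fq^H$ has residue field $k((z))$, and
\item[(ii)] $\cF_\fq^H$ has a uniformizer which is not an $\ell$th power in $\cF_\fq$ for any prime $\ell\ne p$.
\end{itemize}
Given (i), condition (ii) holds if $H$ has a normal $p$-subgroup with cyclic quotient, and for $k$ algebraically closed it holds only then.

\item Suppose that $Y_k$ is reduced. Put $N=d_\eta$ if $c=0$, and $N=\max(d_\eta,2\kappa+1)$ otherwise. If $e>N$, then $\Gal(E_y|E)=\Delta$, there is a $\Delta$-equivariant isomorphism of $k[[z]]$-algebras
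$$R_\cK/z^{e-2\kappa}\cong R_y/\pi_E^{e-2\kappa},$$
and
$$d_x=ce+d_\eta-2\delta,\qquad i_{E_y}(\sigma)=a_\sigma(e-N)+b_\sigma\quad(1\ne\sigma\in\Delta),$$
with integers $a_\sigma,b_\sigma\ge0$ independent of $x$. If $\sigma$ acts trivially on $\cK$, then $a_\sigma>0$. Otherwise $a_\sigma=0$ and $b_\sigma=i_\cK(\sigma)$.

\item Let $L|K$ be any infinite totally ramified APF extension, with $\pi$ as above. There are constants $C>0$ and $c_\infty\in\mathbb{Q}_{\ge0}$, with $c_\infty=0$ if and only if $V=1$, having the following property. For all large $E\in\cE$ there are a point $y$ over $x=x^E$ and an $E$-embedding $E_y\subset\overline K$ such that
\begin{itemize}
\item[(a)] $\Delta_y=\rho(\Pi_E)$, and the map $G_L\to\Delta_y/V$ given by the action on $E_y$ is the one induced by $\rho$ on $\Pi_E/P=G_L$;
\item[(b)] $V$ is the $i$th lower ramification group of $E_y|E$ whenever $C\le i\le[E:K]/C$;
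\item[(c)] $\bigl|d_x-c_\infty[E:K]\bigr|\le C$.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{rem}[Sharpness]
Consider the double cover $T^2=Z^d-\varpi$, where $d\ge1$ and at least one of $d,p$ is odd. Here $m=1$, $d_\eta=d$ and $\kappa=\lfloor d/2\rfloor$. If $d$ is odd, then $n_s=1$, but the fiber over $Z^d=\varpi+\varpi^2$ splits. So parts 1 and 3 fail for $e=2\kappa+1=N$, for every $p$ and every $\kappa$. If $d$ is even, then $n_s=2$, but the fiber over $Z^d=\varpi+\varpi^2Z$ is irreducible. Hence for odd $p$ the bound $e>d_\eta$ in the separable case is sharp for every value $d_\eta\ge1$.
\end{rem}

\begin{rem}
Part 3 needs reducedness. Suppose $\zeta_p\in K$ and consider $T^p=\varpi Z$, for which $n_s=1$ and $m=p$. If $p\mid e+1$, the fiber over $\varpi=Z^e$ has $p$ points, while the fiber over $\varpi=Z^e(1+Z)$ has one. So both extremes in part 1 occur, and the fiber is not a function of $e$. On the other hand $V=G$, so by part 4 the fibers along every APF tower are eventually irreducible.
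\end{rem}

The proof uses two constructions. The first evaluates functions on the special fiber at points of the generic fiber. The second produces points with a prescribed value.

\subsection{The Evaluation Argument}\label{sec:eval}

Here $Y$ is any cover. We say that a closed point $y\in Y_K$ is \emph{near the boundary} if $\alpha:=Z(y)$ is nonzero and $2\kappa\,\nu_K(\alpha)<1$. Over an Eisenstein point this means $e>2\kappa$.

\begin{lem}\label{eval}
Let $y$ be near the boundary. For $f\in\Lambda$, choose a lift $a\in\cA$ of $z^\kappa f$. Then $f\mapsto a(y)/\alpha^\kappa$ defines a $k[[z]]$-algebra homomorphism
$$\ev_y:\Lambda\to R_y/(\varpi\alpha^{-2\kappa}),$$
which is ordinary evaluation on $\cA_s$.
\end{lem}

\begin{proof}
If $a,a',a''$ lift $z^\kappa f$, $z^\kappa f'$ and $z^\kappa ff'$, then
\begin{equation}\label{mult}
aa'-Z^\kappa a''\in\varpi\cA.
\end{equation}
Let $\mu\le0$ be the minimum of $\nu_K(a(y)/\alpha^\kappa)$ over all $f$ and all lifts $a$. Taking $a=a'$ to attain it in (\ref{mult}), we get $2\mu\ge\min\{\mu,\,1-2\kappa\nu_K(\alpha)\}=\mu$. So $\mu=0$ and the values are integral. They are independent of the lift modulo $\varpi\alpha^{-\kappa}$. The resulting map is $k[[z]]$-linear, and it is multiplicative by (\ref{mult}).
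\end{proof}

The target of $\ev_y$ is a local ring, so $\ev_y$ factors through exactly one $\Lambda_\fq$. We define $\spe(y):=\fq$. This definition uses only the idempotents of $\cA_s[1/z]$. Hence $\spe$ commutes with every automorphism of $\cA$ that fixes $Z$ and preserves $R$. If $Y_k$ is reduced, then $\Lambda$ is canonical and the same is true of $\ev$.

The map $\spe$ is also functorial. Let $Y_1$ be a cover of $\Spec(R[[Z_1]])$, and let $Y_1\to Y$ be a morphism over a map $Z=Z_1^n\cdot(\text{unit})$, for instance the identity. Suppose that $y_1\mapsto y$ and that both points are near the boundary. Then $\spe(y_1)$ lies over $\spe(y)$. Indeed, let $\epsilon$ be the idempotent of $\spe(y)$ and $\epsilon_1$ its pullback, and let $a,a_1$ lift $z^\kappa\epsilon$ and $z_1^{\kappa_1}\epsilon_1$. Then $Z_1^{\kappa_1}a-Z^\kappa a_1$ is divisible by $\varpi$, while $Z_1^{\kappa_1}Z^\kappa$ has $\nu_K$-valuation less than $1$ at $y_1$. So $\ev_{y_1}(\epsilon_1)$ has the same residue as $\ev_y(\epsilon)=1$.

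\begin{lem}\label{divide}
If $y$ lies over an Eisenstein point of degree $e\ge2\kappa+2$ and $\spe(y)=\fq$, then $[\cK_\fq:k((z))]$ divides $[E_y:E]$.
\end{lem}

\begin{proof}
We have a local homomorphism $\Lambda_\fq\to R_y/\pi_E^2$. It embeds the residue field of $\cK_\fq$ in that of $E_y$. The relation $z\in t^{n_\fq}\Lambda_\fq^\times$ shows that $n_\fq$ divides $\nu_{E_y}(\pi_E)$.
\end{proof}

\begin{lem}\label{limit}
Fix $r\ge2$, and $f\in\cA_\fq$ whose residue $\overline f$ lies in $R_{\cK_\fq}$. For all $y$ with $\spe(y)=\fq$ over Eisenstein points of large degree, $\ev_y$ induces a homomorphism $\varphi_y:R_{\cK_\fq}\to R_y/\pi_E^r$, and $f(y)$ is defined, integral, and congruent to $\varphi_y(\overline f)$. Moreover $\nu_E(\varphi_y(b))=\ord(b)$ if $\ord(b)<r$.
\end{lem}

\begin{proof}
The kernel of $\Lambda_\fq\to R_{\cK_\fq}$ is nilpotent and $e-2\kappa\to\infty$, so $\varphi_y$ exists for large $e$. The last assertion follows from $z\in t^{n_\fq}\Lambda_\fq^\times$. For $f\in\cA$ the congruence holds by definition. In general write $f=f_1/f_2$ with $f_1,f_2\in\cA$ and $f_2\notin\fq$, and use the congruences for $f_1$ and $f_2$ with $r$ replaced by an integer greater than $r+\ord(\overline{f_2})$.
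\end{proof}

In particular, if $g\in\cA_\fq^\times$ has residue $\overline g\in k((z))$, then for each $r$ and all large $e$,
\begin{equation}\label{approx}
g(y)\in[\overline g](\pi_E)\,(1+\pi_E^rR_y).
\end{equation}
We shall also need to read off a different from a power series expansion.

\begin{lem}\label{deriv}
Let $E\subset F$ be finite extensions of $K$, with uniformizers $\pi_E$ and $s$, and let $d=\nu_F(\cD(F|E))$. Write $\pi_E=\sum[a_i]s^i$ and $h=\sum a_iT^i\in k_F[[T]]$. If $\nu_F(p)\ge d+2$, then $\ord(h')\le d$.
\end{lem}

\begin{proof}
We have $R_F/p=k_F[[T]]/T^{\nu_F(p)}$. So $d/dT$ is an $R_E$-derivation of $R_F$ with values in $k_F[[T]]/(h',T^{\nu_F(p)-1})$, and it takes $s$ to $1$. This module is therefore a quotient of $\Omega_{R_F|R_E}$, which has length $d$.
\end{proof}

\subsection{The Newton Polygon Argument}

\begin{lem}\label{points}
Let $Y$ be a cover and $\fq$ a component with $\cK_\fq=k((z))$. There is a uniformizer $U\in\cA$ of $\cA_\fq$ with the following property. For every nonzero $w\in k[[z]]$ of sufficiently large order $l$, there are an Eisenstein point $x$ and a point $y$ over $x$ such that
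$$E_y=E,\qquad\spe(y)=\fq,\qquad U(y)=[w](\pi_E).$$
The degree of $x$ tends to infinity with $l$.
\end{lem}

\begin{proof}
Choose $U\in\cA$ to be a uniformizer at $\fq$ and a unit at the other components. After adding a general element of $\varpi^2\cA$, we may assume that its characteristic polynomial $\Phi(T)\in S[T]$ is separable. If $m$ is the multiplicity of $\fq$, then $\Phi\equiv T^m\Psi(T)\bmod\varpi$ with $\Psi(0)\ne0$. Since $\fq$ has residue degree one, $\Phi(0)=\varpi\Phi_0$ with $\overline{\Phi_0}\ne0$. Put $\beta=\ord\Psi(0)$ and $\gamma=\ord\overline{\Phi_0}$.

Let $l>\max(\beta,2\gamma)$, and write $\Phi([w])=\sum c_iZ^i$. Modulo $\varpi$ this series has order $ml+\beta$, and modulo $Z^l$ it equals $\varpi\Phi_0$. Thus
$$\nu_K(c_i)\ge2\ \ (i<\gamma),\quad\nu_K(c_\gamma)=1,\quad\nu_K(c_i)\ge1\ \ (i<ml+\beta),\quad\nu_K(c_{ml+\beta})=0.$$
Put $e=ml+\beta-\gamma$. Since $e>\gamma$, the Newton polygon has a side of length $e$ and slope $-1/e$. It gives an Eisenstein factor of degree $e$, which defines $x$.

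For large $l$ the discriminant of $\Phi$ does not vanish at $x$, so the fiber is $\Spec(E[T]/\Phi)$. The root $[w](\pi_E)$ defines a rational point $y$. By Lemma \ref{limit}, the valuation $\nu_E(U(y'))$ is bounded on points $y'$ of large degree that specialize to other components. As $\nu_E(U(y))=l$, we have $\spe(y)=\fq$ for large $l$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\noindent\emph{Proof of part 1.}
By equivariance, $\Delta_y\subset\Delta$. By Lemma \ref{divide}, $[\cK:k((z))]$ divides $[E_y:E]$, and hence divides $|\Delta_y|$. So $[\Delta:\Delta_y]$ divides $m$. Finally $n_x=[G:\Delta_y]$ and $n_s=[G:\Delta]$.

\medskip
\noindent\emph{Proof of part 2.}
Call a subgroup of $\Delta$ \emph{admissible} if it satisfies (i). Suppose $H=\Delta_y$ for arbitrarily large $e$. The image of $y$ in $Y/H$ has degree one over $x$ and specializes to the image of $\fq$. So $H$ is admissible, by Lemma \ref{divide} for $Y/H$.

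From now on let $H$ be admissible, and let $U\in\cA^H$ be given by Lemma \ref{points} for $Y/H$. For each admissible $H'\subsetneq H$, the extension $\cF_\fq^{H'}|\cF_\fq^H$ is totally ramified. Fix a uniformizer $U'\in\cA^{H'}$ of $\cF_\fq^{H'}$, and write
$$U=g\,U'^{\,[H:H']}.$$
Here $g=g_{H'}$ is a unit at $\fq$, with residue $\overline g\in k((z))^\times$. Only finitely many functions have been chosen.

\emph{Necessity of (ii).} Let $\Delta_y=H$ with $e$ large. Then $U(y)\in E^\times$, so there is $w\in k((z))^\times$ with $U(y)\in[w](\pi_E)(1+\fm_E)$. We claim that the uniformizer $U/[w]$ satisfies (ii).

Suppose that $U/[w]=\gamma^\ell$ with $\gamma\in\cF_\fq$ and $\ell\ne p$ prime. Then $\cF_\fq^H(\gamma)=\cF_\fq^{H'}$ for an admissible $H'$ of index $\ell$. The residue $b\in k((z))^\times$ of $\gamma/U'$ satisfies $b^\ell=\overline g/w$. By (\ref{approx}), the residue of $\omega:=[b](\pi_E)\,U'(y)$ is an $\ell$th root of unity. For $\sigma\in H$, the elements $\sigma U'/U'$ and $\sigma\gamma/\gamma$ have the same residue in $\cK$, and these residues run through all $\ell$ of the $\ell$th roots of unity. By Lemma \ref{limit}, the quotients $\sigma\omega/\omega$ have $\ell$ distinct residues. So a root of $T^\ell-1$ has $\ell$ distinct conjugates over $k$, which is impossible.

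\emph{Sufficiency of (ii).} Let $U_0$ be a uniformizer as in (ii), and let $w_0\in k((z))^\times$ be the residue of $U/U_0$. If $\ell\ne p$ is a prime dividing $[H:H']$, then
\begin{equation}\label{avoid}
w_0/\overline g_{H'}\notin k((z))^{\times\ell},
\end{equation}
for otherwise $U_0$ would be an $\ell$th power by Hensel's Lemma. The group $1+zk[[z]]$ consists of $\ell$th powers, and has infinite image in $k((z))^\times/k((z))^{\times p}$. After multiplying $w_0$ by one of its elements, we may therefore assume that (\ref{avoid}) also holds for $\ell=p$ and every $H'$.

Apply Lemma \ref{points} to $w=w_0z^{i|G|}$ for $i\to\infty$, and lift the resulting points of $Y/H$ to points $y_i\in Y$. Then $\Delta_{y_i}\subset H$, because the points of $Y/H$ are rational. Also $\spe(y_i)=\fq$, because $\fq$ is the only component over its image in $Y/H$. Suppose that $\Delta_{y_i}$ equals the same $H'\ne H$ for infinitely many $i$. Then $H'$ is admissible and $U'(y_i)\in E$. So $[w](\pi_E)/g(y_i)$ is an $\ell$th power in $E$, where $\ell$ is any prime dividing $[H:H']$. By (\ref{units}) and (\ref{approx}), $w_0/\overline g$ lies in the closure of $k((z))^{\times\ell}$. This subgroup is closed, also for $\ell=p$, which contradicts (\ref{avoid}). Hence $\Delta_{y_i}=H$ for all large $i$.

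For the last assertion, suppose that $H$ has a normal $p$-subgroup with cyclic quotient. For a prime $\ell\ne p$, it has at most one subgroup of index $\ell$, and none unless $\ell$ divides $|H|$. The extensions of $\cF_\fq^H$ generated by $\ell$th roots of $UZ^j$ have degree $\ell$ and residue field $k((z))$, so they are distinct for distinct $j$ modulo $\ell$. Hence at most one class of $j$ gives an $\ell$th power in $\cF_\fq$. By the Chinese Remainder Theorem, some $UZ^j$ satisfies (ii). Conversely, if $k$ is algebraically closed, then every group $\Gal(E_y|E)$ has a normal $p$-subgroup with cyclic quotient.

\medskip
\noindent\emph{Proof of part 3.}
The idea is to lift the normalization $\Lambda$ to a regular model of the cover over
$$S_N:=R[[Z,W]]/(Z^NW-\varpi).$$
This is a complete regular local ring with parameters $Z,W$, and $S_N/W=k[[z]]$. We always have $N\ge2\kappa$. Put $n=n_\fq$. If $n>1$, then $N\ge2\kappa+1$; for $c=0$ this is because $d_\eta=d_s+2\delta$ and $d_s\ge1$.

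\smallskip
\noindent A) \emph{The model.} By the theory of elementary divisors, $\cA$ has an $S$-basis $(a_i)$ such that $(z^{-k_i}\overline{a_i})$ is a basis of $\Lambda$, where $0\le k_i\le\kappa$ and $\sum k_i=\delta$. Put
$$b_i:=Z^{-k_i}a_i,\qquad\cB:=\bigoplus_iS_Nb_i\subset\cA\otimes_SS_N[1/Z].$$
In the basis $(b_i)$, the structure constants and the matrix entries of the elements of $G$ lie in $Z^{-2\kappa}S$. Modulo $\varpi$ they are those of $\Lambda$, which lie in $k[[z]]$. So they lie in $S+\varpi Z^{-2\kappa}S$. Since $\varpi Z^{-2\kappa}=Z^{N-2\kappa}W\in S_N$, the module $\cB$ is a $G$-stable $S_N$-algebra, and there is an equivariant isomorphism of algebras
\begin{equation}\label{model}
\cB/(Z^{N-2\kappa}W)\cong\Lambda\otimes_{k[[z]]}S_N/(Z^{N-2\kappa}W).
\end{equation}
In particular $\cB/W=\Lambda$. Hence $\cB$ is a product of local rings indexed by the components, and the factor $\cB_\fq$ satisfies $\cB_\fq/W=R_\cK$. So $\cB_\fq$ is regular, with parameters $W$ and any lift $T$ of a uniformizer $t$ of $\cK$.

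We can choose $T$ so that $Z\in T^n\cB_\fq^\times$. If $n=1$, take $T=Z$. If $n>1$, let $T$ lift $t\otimes1$ under (\ref{model}). Then $T^n\equiv Zu\bmod ZW$ for a unit $u$, which gives the claim.

\smallskip
\noindent B) \emph{The fixed loci.} Since $N\ge d_\eta$, the polynomial $Q(Z)$ is $Z^{d_\eta}$ times a unit of $S_N$. So $\cB[1/ZW]$ is a $G$-torsor over $S_N[1/ZW]$. Let $1\ne\sigma\in\Delta$ act trivially on $k_\cK$. By Nakayama's Lemma, $T$ generates $\cB_\fq$ over the unramified extension of $S_N$ with residue field $k_\cK$, which $\sigma$ fixes. So the fixed locus of $\sigma$ is defined by $\sigma T-T$. This element is thus invertible in $\cB_\fq[1/TW]$. As $\cB_\fq$ is factorial,
\begin{equation}\label{monomial}
\sigma T-T=(\text{unit})\cdot W^aT^b,\qquad a,b\ge0.
\end{equation}
Reducing modulo $W$, we see that $a>0$ exactly when $\sigma$ acts trivially on $\cK$, and that otherwise $b=i_\cK(\sigma)$.

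\smallskip
\noindent C) \emph{The fiber.} For $e>N$, the point $x$ extends to a local homomorphism $S_N\to R_E$ with $W\mapsto\varpi\pi_E^{-N}$. The ring $\cB\otimes_{S_N}R_E$ is an order in the coordinate ring of the fiber. Its factor $\cB_\fq\otimes R_E$ is local and free over $R_E$. Its maximal ideal is generated by $T$, because the image of $W$ is divisible by $\pi_E$, hence by $T^n$. So this factor is a discrete valuation ring with uniformizer $T$, and $\cB\otimes R_E$ is the maximal order.

Specializing (\ref{model}) gives $\Lambda/z^{e-2\kappa}\cong(\cB\otimes R_E)/\pi_E^{e-2\kappa}$. By the definition of the $b_i$, this is the product of the evaluation maps. Hence $\cB_\fq\otimes R_E=R_y$ and $\Delta_y=\Delta$, and we obtain the isomorphism in the statement.

The discriminant of $(b_i)$ is a unit times $\varpi^cQ(Z)Z^{-2\delta}$, so $d_x=ce+d_\eta-2\delta$. For $\sigma$ as in (\ref{monomial}) we get $i_{E_y}(\sigma)=an(e-N)+b$. If $\sigma$ acts nontrivially on $k_\cK$, then $i_{E_y}(\sigma)=0=i_\cK(\sigma)$.

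\medskip
\noindent\emph{Proof of part 4.}
We extend the constants to make the special fiber reduced. The point $x^E$ may then cease to be Eisenstein, so we also pull back to a new disc, which depends on $E$. The explicit bound in part 3 makes this step uniform in $E$. Below, ``bounded'' means bounded independently of $E$, and $e=[E:K]$.

\smallskip
\noindent A) \emph{Extension of constants.} Epp's theorem (\cite{Epp}, with the correction \cite{Kuh}) says the following. If the largest perfect subfield of the residue field of a discretely valued extension of $K$ is algebraic over $k$, then the ramification index becomes $1$ after a finite extension of $K$. This applies to $\cF_\fq$. So there is a finite extension $K'|K$, with ring $R'$, uniformizer $\varpi'$ and residue field $k'$, such that the normalization $Y'=\Spec(\cA')$ of $Y\otimes R'$ has reduced special fiber over $R'$. This persists under further extension, since $k'$ is perfect. We may thus assume that $K'|K$ is Galois, with group $\Gamma$. After an unramified enlargement, we may also assume that $LK'|K'$ is totally ramified.

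Now $Y'$ is a $(G\times\Gamma)$-cover of $D$ and a $G$-cover of $D':=\Spec(R'[[Z]])$. Let $c',d_\eta',\kappa',\Lambda'$ be its invariants over $D'$. Extend $\xi$ to an $R'$-linear map on $\cA'$. This gives a homomorphism $\rho'=(\rho,\res):G_\cF\to G\times\Gamma$, whose image $\Delta'$ is the stabilizer of a component $\fq'$. Let $\cK_0$ be the separable closure of $k((z))$ in $\cK_{\fq'}$. The kernel of
\begin{equation}\label{pair}
\Delta'\longrightarrow\Gamma\times\Gal(\cK_0|k((z)))
\end{equation}
is the inertia group of $\fq'$ over $D'$, and it contains $\rho'(P)=V$. The two are equal. Indeed, $\varpi'$ is a uniformizer of $\cF_{\fq'}\cF^{ur}$, so this field is linearly disjoint from $\overline K$ over $K'K^{ur}$, and $P$ surjects onto $\Gal(\cF_{\fq'}\cF^{ur}|K'\cF^{ur})$. Put $c_\infty:=c'/\nu_{K'}(\varpi)$. Then $c_\infty=0$ if and only if $V=1$.

The fields $E_1:=EK'$ have bounded different over $E$. To see this, choose $u>0$ with $G_K^u\subset G_{K'}$. Since $G_E\cap G_K^u=G_E^{\psi_{E|K}(u)}$, the upper breaks of $E_1|E$ are at most
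$$\psi_{E|K}(u)=\int_0^u[G_K:G_K^vG_E]\,dv\le u\,[G_K:G_K^uG_L].$$

For large $E$, choose an $R'$-linear map $\eta:\cA'\to\overline K$ with $\eta(Z)=\pi_E$ whose kernel specializes to $\fq'$. Define $\rho_\eta:G_E\to G\times\Gamma$ by $g\eta=\eta\rho_\eta(g)$. Its second component is restriction to $K'$. Its image lies in $\Delta'$, by the equivariance of $\spe$. The restriction of $\eta$ to $\cA$ defines a point $y$ and an embedding $E_y\subset\overline K$.

\smallskip
\noindent B) \emph{The image of $\rho_\eta$ contains $V$.} Let $\pi_1$ be a uniformizer of $E_1$, and write $\pi_E=[h](\pi_1)$ with $h\in k'[[z_1]]$. The order of $h$ is at most $[K':K]$. By Lemma \ref{deriv}, the order of $h'$ is bounded for large $E$. The map
$$D_1:=\Spec(R'[[Z_1]])\to D',\qquad Z=[h](Z_1),$$
is finite, and it is \'etale at $(\varpi')$. Let $Y_1$ be the normalization of $Y'\times_{D'}D_1$, and mark its invariants by a subscript $1$. Normalization changes nothing at $(\varpi')$. So $Y_1$ is a $G$-cover of $D_1$ with reduced special fiber, $c_1=c'$, and every component over $\fq'$ has inertia group $V$. Comparing discriminants gives $d_{\eta,1}\le d_\eta'\ord(h)$.

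The different of $k'[[z_1]]|k'[[z]]$ is $(h')$. Taking traces, we get $h'\Lambda_1\subset\Lambda'\otimes_{k'[[z]]}k'[[z_1]]$. Hence
$$\kappa_1\le\kappa'\ord(h)+\ord(h'),\qquad\delta_1\le|G|\kappa_1,$$
and so $N_1$ is bounded. The Eisenstein point $x_1$ of $D_1$ given by $Z_1=\pi_1$ has degree $e_1:=[E_1:K']\ge e/[K':K]$. Thus part 3 applies to it for large $E$.

The point of $Y_1$ defined by $(\eta,\pi_1)$ has residue field $E_yE_1$ and stabilizer $\rho_\eta(G_{E_1})$. It specializes to a component over $\fq'$. Part 3 now gives
\begin{equation}\label{deep}
V\subset\rho_\eta(G_{E_1}),\qquad i_{E_yE_1}(\sigma)\ge e_1-N_1\quad(\sigma\in V),
\end{equation}
and
$$|G|\,\nu_{E_1}(\cD(E_yE_1|E_1))=d_{x_1}=c'e_1+O(1).$$
The different of $E_yE_1|E_y$ divides that of $E_1|E$, which is bounded. Also $e_1/\nu_{E_1}(\pi_E)=e/\nu_{K'}(\varpi)$. By multiplicativity of differents,
$$d_x=|G|\,\nu_E(\cD(E_y|E))=c_\infty e+O(1).$$
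This proves (c).

\smallskip
\noindent C) \emph{The quotient by $V$.} The cover $Y'/V\to D'$ has reduced special fiber, since $\cA'^V/\varpi'\subset\cA'/\varpi'$. The group $\Delta'$ acts on it, and the image of $\fq'$ has residue field $\cK_0$. Let $F\supset E_1$ be the field generated by $\eta(\cA'^V)$. It is Galois over $E$, and $\rho_\eta$ identifies $\Gal(F|E)$ with $\rho_\eta(G_E)/V$. Let $\lambda(g)$ denote the action of $\rho_\eta(g)$ on $\cK_0$. For any fixed $r$ and large $E$, Lemma \ref{eval} gives a $k'[[z]]$-algebra map
$$\varphi:R_{\cK_0}\to R_F/\pi_E^r,\qquad g\varphi=\varphi\lambda(g).$$

The extension $F|E$ has bounded degree, and we claim that it has bounded breaks. Let $1\ne g\in\Gal(F|E)$. If $g$ is nontrivial on $E_1$, then $i_F(g)$ is bounded by step A. Otherwise $\lambda(g)\ne1$, since (\ref{pair}) has kernel $V$. Fix a generator $\beta$ of $R_{\cK_0}$ over $k[[z]]$, and take $r$ large in terms of $\cK_0$. Then $g\varphi(\beta)-\varphi(\beta)$ has $\nu_E$-valuation $\ord(\lambda(g)\beta-\beta)$, which is bounded. This proves the claim.

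Since $E_y^V\subset F$, the numbers $i_{E_y}(\sigma)$ are bounded for $\sigma\in\Delta_y\setminus V$. For $\sigma\in V$ they are at least $(e_1-N_1)/[K':K]$, by (\ref{deep}). This proves (b).

\smallskip
\noindent D) \emph{The field of norms.} By (N1) and step C, Lemma \ref{compare} applies for large $E$. It shows that $\rho_\eta(G_E)=\rho_\eta(G_L)V$. It also gives an embedding $j:\cK_0\to X^{sep}$ which equals $\iota_E$ on $k'((z))$ and satisfies $gj=j\lambda(g)$ for $g\in G_L$. Thus $j=\iota_E\tau$ with $\tau\in\Gal(\cK_0|k'((z)))$. Lift $\tau$ to $\Delta'\cap G$ and replace $\eta$ by $\eta\tau^{-1}$. This conjugates $\rho_\eta$ by $\tau$, and does not affect (b) or (c). We then have $\lambda(g)=\theta_E(g)|_{\cK_0}$ for all $g\in G_L$.

If $\tilde g\in\Pi_E$ lies over $g\in G_L$, it follows that $\rho'(\tilde g)$ and $\rho_\eta(g)$ have the same image under (\ref{pair}). So they agree modulo $V$, and $\rho_\eta(G_E)=\rho'(\Pi_E)$. Projecting to $G$ gives (a). This completes the proof of Theorem \ref{main}.\qed

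\section{The Special Fiber and Criteria for Good Reduction}\label{sec:good}

We first make explicit how the fibers determine $\cK$ in the reduced case, whether or not it is separable. We keep the notation of Theorem \ref{main}.

\begin{cor}\label{fields}
Let $Y\to D$ be a $G$-cover with $Y_k$ reduced, and let $\spe(y)=\fq$.
\begin{enumerate}
\item Let $\cK_0$ be the separable closure of $k((z))$ in $\cK$. Then $\cK=\cK_0^{1/|V|}$, and $\iota_E(\cK_0)=X_K(LE_y^V)$ for $y$ over $x^E$ and all large $E\in\cE$.
\item Suppose $c=0$, and let $y$ lie over any one Eisenstein point $x$ of degree $e>d_\eta$. Then $\cK$ is, up to isomorphism, the only finite extension of $k((z))$ such that $R_\cK/z^{d_x+1}\cong R_y/\pi_E^{d_x+1}$ as $k[[z]]$-algebras.
\item Suppose $c=0$. If $[E:K]>d_\eta$, $r(E)>2d_s$ and $y$ lies over $x^E$, then $\iota_E(\cK)=X_K(LE_y)$.
\end{enumerate}
\end{cor}

\begin{proof}
The argument after (\ref{pair}), with $K'=K$, shows that $V$ is the inertia group of $\fq$. So $\cK|\cK_0$ is purely inseparable of degree $|V|$, which gives $\cK=\cK_0^{1/|V|}$. By part 4(a) of the theorem, the kernel of $G_L\to\Gal(E_y^V|E)$ is $\theta_E^{-1}(G_{\cK_0})$. (The point constructed there specializes to $\fq$, since here $\cA'=\cA\otimes R'$ and idempotents may be lifted in $\cA$.) This proves 1.

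Now let $c=0$ and $e>d_\eta$, and put $\fd=\ord\cD(\cK|k((z)))$. Then $e-2\kappa>d_s=d_x\ge2\fd$. So 2 follows from part 3 of the theorem and Lemma \ref{krasner}, by comparing degrees. The extensions $E_y|E$ and $\cK|k((z))$ have the same ramification filtration. Their breaks are at most $n_\fq\fd\le d_s$, and $r(E)>2d_s$ implies $i(L|E)>2d_s$. So 3 follows in the same way from Lemma \ref{compare}.
\end{proof}

\begin{rem}
The second and third parts of Theorem 3.1 of \cite{Cor} are contained in part 3 of our theorem, with the hypotheses ``$Y_k$ irreducible'' and ``$G$ abelian'' removed. The cofinal set in its first part is explained by the Frobenius twist in $\iota_E$. If $k\subset\overline{\mathbb F}_p$, then $\cK$ is defined by a polynomial over $\mathbb F_{p^l}[z]$ for some $l$. On such polynomials $\iota_E$ agrees with the standard identification whenever the twist is a power of the $p^l$-Frobenius.
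\end{rem}

For $p$-groups, the fibers determine the entire cover over $\cF$, and with it $n_s$, $m$ and $\cK$.

\begin{cor}
Let $G$ be a $p$-group. Two $G$-covers of $D$ are isomorphic over $\cF$ if and only if their fibers are isomorphic $G$-torsors at all Eisenstein points of sufficiently large degree.
\end{cor}

\begin{proof}
Consider the normalized fiber product, which is a $(G\times G)$-cover. The first condition says that $\Delta$ is conjugate into the diagonal, and the second says the same of the groups $\Delta_y$. By part 1 we have $\Delta_y\subset\Delta$ in all large degrees. By part 2, equality occurs in arbitrarily large degrees.
\end{proof}

We say that a cover has \emph{good reduction} if $Y_k$ is regular and generically separable over $D_k$, that is, if $c=\delta=0$. For abelian $G$ and reduced $Y_k$, Corry characterizes good reduction by means of infinitely many fibers in a Lubin--Tate tower (\cite{Cor}, Proposition 4.1). Both hypotheses can be dropped.

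\begin{prop}\label{good}
Let $Y\to D$ be any $G$-cover.
\begin{enumerate}
\item Suppose $c=0$, and let $x$ be any one Eisenstein point of degree greater than $d_\eta$. Then $Y$ has good reduction if and only if $d_x=d_\eta$.
\item Let $n'$ be the prime-to-$p$ part of $|G|$, and let $x_e$ be the point $Z^e=\varpi$. The normalized base change of $Y$ to $K(\varpi^{1/n'})$ has good reduction if and only if $d_{x_e}=d_\eta$ for all large $e$ divisible by $n'$.
\end{enumerate}
In particular, if $G$ is a $p$-group, then $Y$ has good reduction if and only if $d_{x_e}=d_\eta$ for all large $e$.
\end{prop}

\begin{proof}
The first statement is immediate from $d_x=d_\eta-2\delta$.

For the second, note that the point $Z^{e/n'}=\varpi^{1/n'}$ has the same residue field and the same fiber as $x_e$, and that $d_\eta$ is unchanged by extension of constants. After this extension $m$ is a power of $p$, by Abhyankar's Lemma. So it suffices to show that, when $m$ is a power of $p$, good reduction is equivalent to $d_{x_e}=d_\eta$ for all large $e$. If $m=1$, this follows from $d_x=ce+d_\eta-2\delta$. It remains to show that $d_{x_e}$ is unbounded if $p\mid m$.

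Suppose that it is bounded, say by $C$. Write $\varpi=gU^m$ with $U$ a uniformizer and $g$ a unit of $\cA_\fq$, and write $R_\cK=k_\cK[[t]]$. Fix a multiple $r>C$ of $p$. For large $e$, choose $y$ over $x_e$ with $\spe(y)=\fq$, and let $s$ be a uniformizer of $E_y$. Then $\partial=d/ds$ is a derivation of the truncated polynomial ring $R_y/\pi_E^r$. The map $\varphi=\varphi_y$ of Lemma \ref{limit} satisfies the chain rule
$$\partial\varphi(f)=\varphi(df/dt)\cdot\partial\varphi(t),\qquad f\in R_\cK.$$
By Lemma \ref{deriv}, $\nu_E(\partial\pi_E)\le C$. Taking $f=z$, we find that $dz/dt\ne0$ and $\nu_E(\partial\varphi(t))\le C$.

Now let $f=z^i/\overline g$, where $i$ is any integer with $f\in R_\cK$, and take $e\equiv i\bmod p$ large. Then $\varphi(f)$ is the class of
$$\pi_E^i/g(y)=\pi_E^{i-e}\,U(y)^m,$$
which is a $p$th power in $R_y$. So $\partial\varphi(f)=0$, and $\ord(df/dt)\ge r-C$. As $r$ is arbitrary, $df/dt=0$. Applying this to two consecutive values of $i$ gives $dz/dt=0$, a contradiction.
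\end{proof}

\end{document}
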